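# The optimal escape rate of symmetric Markov processes under a volume bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best escape rate that a bound on volume growth can guarantee. Suppose that balls have volume at most $e^{f(r)}$. We define an explicit function $T_f$ and prove that $\limsup_{t\to\infty}T_f(\rho(X_t))/t\le1$ almost surely, where $\rho$ is the distance from a base point. For every unbounded $f$ that satisfies Grigor'yan's non-explosion test, equality holds on some complete manifold. The result gives the exact constants in the Hsu–Qin theorem, removes its $\log\log$ term, and extends it to non-local Dirichlet forms. The proof uses the Hua–Jost $L^q$ Caccioppoli inequality with large, varying exponents.

## 1. Introduction

### The problem and previous results

Let $V(r)$ be the volume of a ball of radius $r$ in a complete Riemannian manifold. Grigor'yan [G1] proved that Brownian motion does not explode if $\int^\infty r\,dr/\log V(r)=\infty$. The quantitative problem, studied in [GK1, G2], is to find how far the process can travel by time $t$, given only an upper bound on $V$.

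The best general result is due to Hsu and Qin [HQ]. Almost surely, the distance at large times $t$ is at most $C\psi^{-1}(Ct)$, where
$$\psi(R)=\int_6^R\frac{r\,dr}{\log V(r)+\log\log r}.$$
Ouyang [O] extended this to symmetric diffusions. Huang and Shiozawa [HS] proved it for locally finite graphs with an adapted path metric and vertex measure bounded below. Three questions remained.

1. **What is the exact rate?** The constant $C$ is not optimal, and for $V(r)=e^{r^2}$ it enters the exponent of the rate. The closing remark of [HQ] raises the question of best constants and notes that the Euclidean rate cannot follow from volume alone. Indeed, for polynomial growth the rate $\sqrt{t\log t}$ is sharp up to a constant [GK2]. Virág [V] obtained asymptotically sharp bounds in a different setting, that of discrete-time walks with the graph distance.

2. **Is the $\log\log r$ term needed?** It is not needed on Cartan–Hadamard manifolds, by Grigor'yan and Hsu [GH]. In general, Hsu and Qin did not expect any rate better than $\sqrt{t\log\log t}$ [HQ, Remark 1.1]. This is their bound even for finite volume.

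3. **Does the theorem hold for jump processes?** Shiozawa [S] obtained rate functions for jump-diffusions, but not in the whole range of Grigor'yan's condition. Even non-explosion in that range was listed as open in [HKS]. The recent preprint [A] gives a capacity criterion for non-explosion of regular Dirichlet forms that recovers Grigor'yan's test, so we claim no novelty for non-explosion itself.

We answer these three questions.

### Setting

Let $(\mathcal E,\mathcal F)$ be a regular symmetric Dirichlet form on $L^2(E,m)$ with no killing part [FOT]. Thus
$$\mathcal E(u,w)=\int d\Gamma^c(u,w)+\frac12\iint\nabla u\,\nabla w\,dJ,\qquad \nabla u(x,y)=u(y)-u(x),$$
where $\Gamma^c$ is the strongly local energy measure and $J$ is symmetric. Let $(X_t)$ be the associated Hunt process.

Let $\rho\ge0$ be a continuous function in $\mathcal F_{\rm loc}$ such that the sets $B_r=\{\rho<r\}$ are relatively compact and
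$$\Gamma^c(\rho)(dx)+\frac12\int_{y\in E}(\nabla\rho)^2\,J(dx,dy)\le m(dx).\tag{1}$$
This is the usual intrinsic metric condition. The two basic examples are as follows.

- On a complete manifold, take the generator $\Delta$ and $\rho=d(o,\cdot)$.
- On a graph with an intrinsic metric, $\sum_y b(x,y)d(x,y)^2\le m(x)$, and finite balls, take $\rho=\sqrt2\,d(o,\cdot)$.

Let $s(r)$ be the $J$-essential supremum of $|\nabla\rho|$ over pairs with at least one point in $B_r$. Let $\beta(\sigma)$ be the least constant such that
$$J(dx,\{y:|\nabla\rho|>\sigma\})\le\beta(\sigma)\,m(dx).$$
By (1), $\beta(\sigma)\le2\sigma^{-2}$.

A **growth function** is a nondecreasing unbounded function $f:[0,\infty)\to[1,\infty)$ with $\int^\infty r\,dr/f(r)=\infty$. A positive step function $v$ on $[0,R]$ is **admissible** if $\int_0^rv\le f(r)$ for all $r\le R$. Define
$$T_f(R)=\inf\Big\{\int_0^R\frac{dr}{v(r)}:\ v\text{ admissible}\Big\}.$$

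### Results

**Theorem 1.** Let $f$ be a growth function with $m(B_r)\le e^{f(r)}$ for all $r$. Assume one of the following.

- **(J1)** $s(r)=o(r/\log\log r)$. This includes all diffusions and all processes with bounded jumps.
- **(J2)** $f(r)\ge r^\delta$ for some $\delta>0$ and all large $r$. There is no further condition on the jumps.
- **(J3)** $f(r)/\log\log r\to\infty$, and $\beta(\sigma)=O(\sigma^{-2-\delta})$ as $\sigma\to\infty$ for some $\delta>0$.

Then for $m$-a.e. $x$, $\mathbb P_x$-almost surely, the process does not explode and
$$\limsup_{t\to\infty}\frac{T_f(\rho(X_t))}{t}\le1.\tag{2}$$

If $m(E)<\infty$ and $s(r)=o(r)$, then $\rho(X_t)=o(\sqrt t)$ in the same almost sure sense.

If the transition probabilities are absolutely continuous with respect to $m$, as on manifolds and graphs, these statements hold for every $x$.

**Theorem 2.** For every growth function $f$ and every $d\ge2$, there is a smooth complete rotationally symmetric metric on $\mathbb R^d$ with $V(r)\le e^{f(r)}$ for which equality holds in (2) almost surely.

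So $T_f$ is the exact answer for each individual $f$. By Lemma 4 below, (2) implies
$$\limsup_{t\to\infty}\frac1t\int_0^{\rho(X_t)}\frac{r\,dr}{f(r)}\le2,$$
with no $\log\log$ term.

**Corollary 3.** Assume (J1). Each volume bound below implies the corresponding almost sure bound. Every constant is attained on a complete manifold. The last three rows do not need (J1).

| $m(B_r)$ | Quantity | Its $\limsup$ is at most |
|---|---|---|
| $O((\log r)^\gamma)$ | $\rho(X_t)/\sqrt{t\log\log t}$ | $\sqrt\gamma$ |
| $O(r^D)$ | $\rho(X_t)/\sqrt{t\log t}$ | $\sqrt{D/2}$ |
| $O(e^{ar^\alpha})$, $0<\alpha\le1$ | $\rho(X_t)^{2-\alpha}/t$ | $a$ |
| $O(e^{ar^\alpha})$, $1\le\alpha<2$ | $\rho(X_t)^{2-\alpha}/t$ | $a\alpha(2-\alpha)$ |
| $O(e^{ar^2})$ | $\log\rho(X_t)/t$ | $2a$ |

Here $\gamma,D,a>0$. The case $\alpha=1$ says that the speed never exceeds the exponential volume growth rate.

To our knowledge, the exact rate and the removal of the $\log\log$ term are new even for manifolds. We do not claim that (J1) and (J3) are the weakest possible conditions on the jumps when (J2) fails.

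### Method

Hua and Jost [HJ] proved Yau's $L^q$ Caccioppoli inequality on graphs. They test the equation against $\varphi^2u^{q-1}$ and orient each edge in the direction in which $u$ increases. See [HKLS] for an extension to Dirichlet forms.

We use this device and track the dependence on $q$. For large $q$ the inequality tolerates long jumps and keeps the constant of the diffusion case. We apply it to $u=\mathbb E_xe^{-\lambda\tau}$, where $\tau$ is an exit time, with exponents determined by the slopes of a convex minorant of $f$. A second application, to a sum of such functions, removes the $\log\log$ term.

Other ingredients have precedents. Exponential weights and iteration over exponents go back to Agmon, Davies and Moser. Large exponents are used with volume bounds in [PRS], and truncation of long jumps is used in [GHM]. The examples in Theorem 2 use widely separated scales, as in [BP, GK2].

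## 2. The function $T_f$

Write $T=T_f$. It is clearly nondecreasing.

**Lemma 4.**

(a) $T(R)\ge R^2/f(R)$. Equality holds if $f(r)/r$ is nonincreasing.

(b) Let $b,c\ge1$. If a positive step function $v$ on $[0,R]$ satisfies $\int_0^rv\le bf(cr)$ for all $r\le R$, then $T(cR)\le bc^2\int_0^R1/v$. In particular, $T(cR)\le c^2T(R)$.

(c) We have
$$\frac12\int_0^R\frac{r\,dr}{f(r)}\le T(R)\le4\int_0^R\frac{r\,dr}{f(r)}.$$
Hence $T(R)\to\infty$ and $T(R)=o(R^2)$.

(d) If $f$ is convex on $[r_0,\infty)$, with $r_0>0$ and right derivative $f'(r_0)>0$, then $T(R)=\int_{r_0}^Rdr/f'(r)+O(1)$.

*Proof.* (a) The inequality is Cauchy–Schwarz. For equality take $v=f(R)/R$.

(b) The function $v(r/c)/(bc)$ is admissible on $[0,cR]$.

(c) For admissible $v$, Cauchy–Schwarz gives $r^4/4\le f(r)\int_0^rt^2\,dt/v(t)$. Thus
$$\frac r{f(r)}\le\frac4{r^3}\int_0^r\frac{t^2\,dt}{v(t)}.$$
Integrating in $r$ gives the lower bound. This is the usual proof of the Hardy–Knopp inequality.

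For the upper bound put $v(r)=\inf_{r\le t\le R}f(t)/t$. This function is nondecreasing, so $\int_0^rv\le rv(r)\le f(r)$. Also $1/v(r)\le2\int_{r/2}^Rdt/f(t)$. Integrate in $r$, and approximate $v$ from below by step functions.

(d) For the upper bound use $v=1/r_0$ on $[0,r_0]$ and $v=f'$ afterwards, again approximating from below.

For the lower bound, any admissible $v$ satisfies
$$\frac1v\ge\frac1{f'}-\frac{v-f'}{(f')^2},\qquad\int_{r_0}^r(v-f')\le f(r_0).$$
Since $(f')^{-2}$ is nonincreasing, the second mean value theorem gives $\int_{r_0}^R(v-f')(f')^{-2}\le f(r_0)/f'(r_0)^2$. ∎

## 3. Caccioppoli inequalities with large exponents

**Lemma 5.** Let $q\ge2$ and $a,b,\phi,\psi\ge0$. Put $I=(b-a)(\phi^2a^{q-1}-\psi^2b^{q-1})$. Then
$$I\le\frac{(\phi-\psi)^2}{q-1}\cdot\frac{a^q+b^q}2.\tag{3}$$
If $\phi,\psi>0$ and $|\log(\phi/\psi)|\le\delta$, then also
$$I\le\frac{\delta^2}{q-1}\,e^{2\delta/(q-1)}\cdot\frac{\phi^2a^q+\psi^2b^q}2.\tag{4}$$

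*Proof.* The statement is symmetric under $(a,\phi)\leftrightarrow(b,\psi)$, so we orient the pair to have $b\ge a$. We may assume $I>0$. Then $a>0$ and $b=ae^\xi$ with $\xi>0$. Put $U=a^{q-1}$ and $W=b^{q-1}$.

The identity
$$UW(\phi-\psi)^2-(W-U)(U\phi^2-W\psi^2)=(U\phi-W\psi)^2$$
gives
$$I\le(\phi-\psi)^2\frac{UW(b-a)}{W-U}=(\phi-\psi)^2(ab)^{q/2}\frac{\sinh(\xi/2)}{\sinh((q-1)\xi/2)}.$$
The last fraction is at most $1/(q-1)$. This proves (3).

For (4), write $\psi^2W=\phi^2Ue^{-\omega}$ with $\omega>0$. Then $(q-1)\xi+\omega\le2\delta$. Hence $\xi\le2\delta/(q-1)$ and $\xi\omega\le\delta^2/(q-1)$. Using $\tanh(\omega/2)\le\omega/2$, we get
$$I=\phi^2a^q(e^\xi-1)(1-e^{-\omega})\le\xi\omega\,e^\xi\,\phi^2a^q\,\frac{1+e^{-\omega}}2.$$
Finally, $\phi^2a^qe^{-\omega}=\psi^2ab^{q-1}\le\psi^2b^q$. ∎

The important feature of (4) is that $\delta$ is divided by $q-1$ in the exponential.

Let $\mathcal A=\mathbb R+(\mathcal F\cap L^\infty)$. We use quasi-continuous Borel versions and extend $\mathcal E$ to $\mathcal A$ by $\mathcal E(1,\cdot)=0$. For $u\in\mathcal A$ and bounded $h$, we say that **$Lu\ge h$ in $B_R$** if
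$$\int hw\,dm\le-\mathcal E(u,w)$$
for every bounded $w\in\mathcal F$ that is nonnegative and vanishes quasi-everywhere outside $B_R$.

Our cutoffs are $\varphi=\phi(\rho)$, where $\phi\ge0$ is Lipschitz, piecewise $C^1$, and zero on $[R,\infty)$. For $0\le u\in\mathcal A$ and $q\ge2$, the function $\varphi^2u^{q-1}$ is an allowed test function.

We use the chain rule for $\Gamma^c$ and the fact that $\Gamma^c(u)$ does not charge level sets of $u$ ([FOT, §3.2], [CF, §4.3]). With Cauchy–Schwarz they give
$$\begin{aligned}-d\Gamma^c(u,\varphi^2u^{q-1})&=-(q-1)\varphi^2u^{q-2}\,d\Gamma^c(u)-2\varphi u^{q-1}\,d\Gamma^c(u,\varphi)\\&\le\frac{\phi'(\rho)^2u^q}{q-1}\,d\Gamma^c(\rho).\end{aligned}\tag{5}$$
By (1) and the symmetry of $J$, every Borel function $H\ge0$ satisfies
$$\int H\,d\Gamma^c(\rho)+\frac12\iint\frac{H(x)+H(y)}2(\nabla\rho)^2\,dJ\le\int H\,dm.\tag{6}$$

**Lemma 6 (decay).** Let $q\ge2$, $\lambda,\kappa,r>0$, $\sigma\ge0$ and $0<\varepsilon<1$ satisfy
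$$R-r\ge2\sigma+\frac1\kappa,\qquad\frac{\kappa^2}{q-1}\,e^{2\kappa\sigma/(q-1)}\le(1-\varepsilon)\lambda.$$
Let $u\in\mathcal A$ satisfy $0\le u\le1$ and $Lu\ge\lambda u$ in $B_R$. Put $z=(u-\eta)_+$, where either

(i) $\sigma=s(R)$ and $\eta=0$, or

(ii) $\sigma>0$ is arbitrary and $\eta=\beta(\sigma)/\lambda$.

Then
$$\int_{B_r}z^q\,dm\le\varepsilon^{-1}e^{2-2\kappa(R-r-2\sigma)}\int_{B_R\setminus B_r}z^q\,dm.$$

*Proof.* Put $R'=R-\sigma-1/\kappa$, so that $R'\ge r+\sigma$. Define
$$\phi(t)=\begin{cases}e^{-\kappa(t-r)_+},&t\le R',\\ \phi(R')\,\big(1-\kappa(t-R')\big)_+,&t\ge R'.\end{cases}$$
Then $\phi=0$ on $[R-\sigma,\infty)$. On $[R'-\sigma,\infty)$ its Lipschitz constant is $\kappa\sqrt\gamma$, where $\gamma=e^{2-2\kappa(R-r-2\sigma)}$.

Let $w=\varphi^2z^{q-1}$. Let $\mathcal E^\sigma$ denote $\mathcal E$ with $J$ restricted to $\{|\nabla\rho|\le\sigma\}$. We claim that
$$\lambda\int\varphi^2z^q\,dm\le-\mathcal E^\sigma(z,w).\tag{7}$$
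In case (i) this is the hypothesis on $u$, because longer jumps do not meet $B_R$.

In case (ii), the longer jumps contribute to $-\mathcal E(u,w)$ the amount
$$\iint_{|\nabla\rho|>\sigma}(u(y)-u(x))\,w(x)\,dJ\le\beta(\sigma)\int w\,dm.$$
Therefore $\lambda\int(u-\eta)w\,dm\le-\mathcal E^\sigma(u,w)$. Now $u=z+u\wedge\eta$, and $w=0$ on $\{u\le\eta\}$. Hence $\nabla(u\wedge\eta)\nabla w\ge0$ and $\Gamma^c(u\wedge\eta,w)=0$. This proves (7).

Put
$$H=(1-\varepsilon)\lambda\varphi^2z^q+\lambda\gamma\,1_{B_R\setminus B_r}z^q.$$
Every pair with $|\nabla\rho|\le\sigma$ satisfies
$$-\nabla z\,\nabla w\le\frac{H(x)+H(y)}2(\nabla\rho)^2.$$
To see this, consider three cases.

- If both points have $\rho\le R'$, use (4) with $\delta=\kappa|\nabla\rho|$.
- If $\nabla\varphi=0$, the left side is nonpositive.
- Otherwise both points lie in $\{R'-\sigma<\rho<R\}\subset B_R\setminus B_r$, and (3) applies.

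By (5), also $-d\Gamma^c(z,w)\le H\,d\Gamma^c(\rho)$. So (6) and (7) give $\lambda\int\varphi^2z^q\,dm\le\int H\,dm$. Absorb the first term of $H$ and use $\varphi=1$ on $B_r$. ∎

The next lemma removes the $\log\log$ term. It bounds the $q$-th power of a sum by the sum of the $q$-th powers.

**Lemma 7 (summation).** Assume $s(r)=o(r)$. Fix $c>1$ and $q\ge2$. Put
$$S_n=B_{c^n}\setminus B_{c^{n-1}},\qquad\Lambda=9\cdot2^q(1-1/c)^{-2}.$$
Suppose that $0\le w_n\in\mathcal A$ and $Lw_n\ge\Lambda c^{-2n}w_n$ in $B_{c^n}$ for all large $n$. Then for all large $k$,
$$\int_{B_{c^{k-1}}}\Big(\sum_{n\ge k}w_n\Big)^qdm\le\sum_{n\ge k}\int_{S_n}w_n^q\,dm.$$

*Proof.* Suppose first that $0\le u\in\mathcal A$, that $Lu\ge h\ge0$ in $B_R$, and that $s(R)\le(R-r)/3$. Let $\phi$ decrease linearly from $1$ to $0$ on the middle third of $[r,R]$ and be constant on either side. For $J$-almost every pair with $\nabla\varphi\ne0$, both points lie in $B_R\setminus B_r$. Testing against $\varphi^2u^{q-1}$ and using (3), (5) and (6), we obtain
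$$\int_{B_r}hu^{q-1}\,dm\le\frac9{(q-1)(R-r)^2}\int_{B_R\setminus B_r}u^q\,dm.\tag{8}$$

Fix $N\ge k$. Put $U_n=w_n+\dots+w_N$ and $U_{N+1}=0$. Then $LU_n\ge\Lambda c^{-2n}w_n$ in $B_{c^n}$. By convexity and (8),
$$\begin{aligned}\int_{B_{c^{n-1}}}(U_n^q-U_{n+1}^q)\,dm&\le q\int_{B_{c^{n-1}}}w_nU_n^{q-1}\,dm\\&\le2^{1-q}\int_{S_n}U_n^q\,dm\le\int_{S_n}(U_{n+1}^q+w_n^q)\,dm.\end{aligned}$$
That is,
$$\int_{B_{c^{n-1}}}U_n^q\,dm\le\int_{B_{c^n}}U_{n+1}^q\,dm+\int_{S_n}w_n^q\,dm.$$
Sum over $k\le n\le N$ and let $N\to\infty$. ∎

## 4. Proof of Theorem 1

Let $\tau_R=\inf\{t>0:X_t\notin B_R\}$. It is at most the lifetime $\zeta$. For $\lambda>0$ put
$$u(x)=\mathbb E_xe^{-\lambda\tau_R}=1-\lambda G_\lambda^{B_R}1(x),$$
where $G_\lambda^{B_R}$ is the resolvent of the process killed on leaving $B_R$. Since $m(B_R)<\infty$, the variational characterization of this resolvent [FOT, §4.4] shows that $u\in\mathcal A$ and $Lu=\lambda u$ in $B_R$.

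We shall prove that, for $m$-a.e. $x$,
$$\liminf_{R\to\infty}\frac{\tau_R}{T(R)}\ge1\qquad\mathbb P_x\text{-a.s.}\tag{9}$$
This gives $\zeta=\infty$. It also gives (2), because $\tau_{\rho(X_t)}\le t$.

Fix $0<\varepsilon<1/10$ and put
$$c=1+\varepsilon,\qquad Q=2/\varepsilon,\qquad\theta=(1-3\varepsilon)c^{-5}.$$
Throughout, $n$ is large and constants $C$ do not depend on $n$.

Let $R_n$ be the largest integer power of $c$ with $T(R_n)\le c^{2n}$. By Lemma 4,
$$c^{2n}<T(cR_n)\le c^2T(R_n),\qquad R_n/c^n\to\infty.\tag{10}$$
Fix an integer $N\ge1$ with $\varepsilon^{-1}c^{-2N}\le c^{-4}-c^{-5}$, and put $r_n=R_{n-N}$. Then $c^n\le r_n<R_n$.

### Step 1. Summable normalizing constants

With $S_k=B_{c^k}\setminus B_{c^{k-1}}$, define
$$\mu_n=2^{-n}+\sum_{k:\ c^n\le c^k\le R_n}m(S_k)\,e^{-cf(c^k)}.$$
For every power $a$ of $c$ in $(r_n,R_n]$ we have
$$m(B_a\setminus B_{r_n})\le\mu_ne^{cf(a)}.\tag{11}$$

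We claim that $\sum_n\mu_n<\infty$. If the index $k$ occurs in $\mu_n$, then $n\le k$ and $c^{2k}/f(c^k)\le T(c^k)\le c^{2n}$. So $k$ occurs for at most
$$1+\frac{\log f(c^k)}{2\log c}\le Ce^{\varepsilon f(c^k)/2}$$
values of $n$. Put $V_k=1+m(B_{c^k})\le2e^{f(c^k)}$. Then
$$\sum_n\mu_n\le1+C\sum_k\frac{V_k-V_{k-1}}{V_k^{1+\varepsilon/2}}\le1+C\int_1^\infty\frac{dt}{t^{1+\varepsilon/2}}<\infty.$$

### Step 2. A convex minorant

Consider the point $(r_n,0)$ and the points $(a,cf(a))$, where $a$ runs over the powers of $c$ in $(r_n,R_n]$. Let $g$ be the piecewise linear function whose graph is their lower convex hull.

Denote its vertices by $r_n=a_0<a_1<\dots<a_K=R_n$ and its slopes by $0<v_1\le\dots\le v_K$. Put $d_j=a_j-a_{j-1}$. All these objects depend on $n$.

For $j\ge1$ we have $g(a_j)=cf(a_j)$, so convexity gives $v_j\ge f(a_j)/a_j$. Also $a_j^2/f(a_j)\le T(a_j)\le c^{2n}$. Consequently
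$$d_j\ge\frac\varepsilon c\,a_j,\qquad v_jd_j\ge\frac\varepsilon c\,f(c^n),\qquad v_j\ge a_jc^{-2n},\qquad v_j^2\ge f(c^n)\,c^{-2n}.\tag{12}$$

We claim that
$$t_n:=\sum_{j=1}^K\frac{d_j}{v_j}\ge c^{2n-5}.\tag{13}$$
Let $v$ be $\varepsilon$ times an admissible function on $[0,r_n]$, and let $v=g'$ on $(r_n,R_n]$. Since $g$ is increasing, $g(r)\le cf(cr)$. Hence
$$\int_0^rv\le(\varepsilon+c)f(cr)\le c^2f(cr).$$
Apply Lemma 4(b) and (10), and optimize on $[0,r_n]$. This gives
$$c^{2n}<T(cR_n)\le c^4\big(\varepsilon^{-1}T(r_n)+t_n\big).$$
Since $T(r_n)\le c^{2n-2N}$, the choice of $N$ yields (13).

### Step 3. Iteration with increasing exponents

Put
$$\lambda_n=\min\Big\{\frac{v_1^2}Q,\ Qc^{-2n}\log n\Big\},\qquad\ell_n=\lambda_nc^{2n},\qquad q_j=\frac{v_j^2}{\lambda_n}.$$
Then $Q\le q_1\le\dots\le q_K$ and $\ell_n\le Q\log n$. By (12), $\ell_n\to\infty$.

Let $u_n(x)=\mathbb E_xe^{-\lambda_n\tau_{R_n}}$ and $z_n=(u_n-\eta_n)_+$, with the following choices.

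- Under (J1), put $\eta_n=0$ and $\sigma_j=s(a_j)$.
- Otherwise (J2) or (J3) holds. Put $\eta_n=\beta(r_n/n)/\lambda_n$ and $\sigma_j=r_n/n$.

Since $a_j\ge r_n\ge c^n$, in both cases
$$\max_j\frac{\sigma_j\log n}{a_j}\to0.\tag{14}$$

We apply Lemma 6 with $r=a_{j-1}$, $R=a_j$, $q=q_j$, $\sigma=\sigma_j$ and $\kappa=(1-\varepsilon)v_j$. By (12) and (14), uniformly in $j$,
$$\frac{\sigma_j}{d_j}\to0,\qquad v_jd_j\to\infty,\qquad\frac{2\kappa\sigma_j}{q_j-1}\le\frac{4\lambda_n\sigma_j}{v_j}\le\frac{4Q\sigma_j\log n}{a_j}\to0.$$
Since $q_j\ge2/\varepsilon$, we also have
$$\frac{\kappa^2}{q_j-1}\le\frac{(1-\varepsilon)^2}{1-\varepsilon/2}\,\lambda_n.$$
So for large $n$ the hypotheses of Lemma 6 hold for all $j$, and
$$\int_{B_{a_{j-1}}}z_n^{q_j}\,dm\le e^{-(2-3\varepsilon)v_jd_j}\int_{B_{a_j}\setminus B_{a_{j-1}}}z_n^{q_j}\,dm.\tag{15}$$

Define the measures
$$m_0=\mu_n^{-1}\,m|_{B_{a_0}},\qquad m_j=\mu_n^{-1}e^{-g(a_j)}\,m|_{B_{a_j}\setminus B_{a_0}}\quad(j\ge1).$$
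We have $g(a_j)-g(a_{j-1})=v_jd_j$ and $v_jd_j/q_j=\lambda_nd_j/v_j$. Therefore (15) gives
$$\|z_n\|_{L^{q_j}(m_{j-1})}\le e^{-(1-3\varepsilon)\lambda_nd_j/v_j}\,\|z_n\|_{L^{q_j}(m_j)}.$$

By (11), $m_j$ has mass at most $1$ for $j\ge1$. Hölder's inequality then gives
$$\|z_n\|_{L^{q_j}(m_j)}\le\|z_n\|_{L^{q_{j+1}}(m_j)}\quad(1\le j<K),\qquad\|z_n\|_{L^{q_K}(m_K)}\le1.$$
Chaining these inequalities and using (13), we obtain $\|z_n\|_{L^{q_1}(m_0)}\le e^{-\theta\ell_n}$. Thus $w_n=e^{\theta\ell_n}z_n$ satisfies
$$\int_{B_{c^n}}w_n^{q_1}\,dm\le\mu_n.\tag{16}$$

### Step 4. Borel–Cantelli

By Markov's inequality,
$$\mathbb P_x\big(\tau_{R_n}\le(\theta-\varepsilon)c^{2n}\big)\le e^{(\theta-\varepsilon)\ell_n}u_n(x)\le e^{-\varepsilon\ell_n}w_n(x)+n^Q\eta_n.\tag{17}$$
We show that the right side is summable for $m$-a.e. $x$.

*The terms $n^Q\eta_n$.* They vanish under (J1). Otherwise, (10) and $\ell_n\ge1$ give
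$$\eta_n\le c^{2n}\beta(r_n/n)\le C\,T(r_n)\,\beta(r_n/n).$$
We may assume $\delta\le1$. Under (J2) we have $T(r)=O(r^{2-\delta})$ and $\beta(\sigma)\le2\sigma^{-2}$. Under (J3) we have $T(r)=O(r^2)$ and $\beta(\sigma)=O(\sigma^{-2-\delta})$. In both cases
$$\eta_n\le Cn^3r_n^{-\delta}\le Cn^3c^{-\delta n},$$
so these terms are summable.

*Indices with $\ell_n=Q\log n$.* Here $e^{-\varepsilon\ell_n}w_n\le n^{-2}(1+w_n^{q_1})$. By (16), the sum over these indices is integrable on every $B_r$. It is therefore finite almost everywhere.

*Indices with $\ell_n<Q\log n$.* Here $\lambda_n=v_1^2/Q$, so $q_1=Q$. By (12), $f(c^n)<Q^2\log n$. Under (J2) or (J3) there are only finitely many such indices.

Under (J1) we have $Lw_n=\ell_nc^{-2n}w_n$ in $B_{c^n}$, and $\ell_n\to\infty$. Apply Lemma 7 with $q=Q$, replacing $w_n$ by $0$ at all other indices. By (16) and Step 1, the sum of $w_n$ over these indices is finite almost everywhere.

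The Borel–Cantelli lemma now shows that, for $m$-a.e. $x$, $\mathbb P_x$-almost surely,
$$\tau_{R_n}>(\theta-\varepsilon)c^{2n}\quad\text{for all large }n.$$
Given a large $R$, choose $n$ with $c^{2n}<T(R)\le c^{2n+2}$. Then $R>R_n$, so
$$\tau_R\ge(\theta-\varepsilon)c^{-2}\,T(R).$$
Letting $\varepsilon\to0$ along a sequence proves (9).

### Finite volume

Suppose that $m(E)<\infty$ and $s(r)=o(r)$. Apply Lemma 7 with $c=q=2$ to
$$w_n(x)=\mathbb E_x\exp(-\Lambda4^{-n}\tau_{2^n}).$$
Since $w_n\le1$ and $\sum m(S_n)<\infty$, we get $\sum w_n<\infty$ almost everywhere. For every integer $M$,
$$\mathbb P_x(\tau_{2^n}\le M4^n)\le e^{\Lambda M}w_n(x).$$
By Borel–Cantelli, $\tau_R/R^2\to\infty$ almost surely. Hence $\zeta=\infty$ and $\rho(X_t)=o(\sqrt t)$.

### Every starting point

Let $\Omega_0$ be the event that $\zeta=\infty$ and the asserted bound holds. Suppose that the transition probabilities are absolutely continuous. For every $x$ and $t>0$, the Markov property gives
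$$\mathbb P_x(\Omega_0)=\mathbb E_x\big[\mathbb P_{X_t}(\Omega_0);\,t<\zeta\big]=\mathbb P_x(t<\zeta).$$
The right side tends to $1$ as $t\to0$. This completes the proof of Theorem 1. ∎

## 5. Optimality

**Proof of Theorem 2.** We first construct a positive function $v$ on $[0,\infty)$ that is a step function on bounded intervals, together with radii $R_k\to\infty$, such that
$$G(r):=\int_0^rv<f(r)\ \text{ for all }r,\qquad\int_0^{R_k}\frac{dr}{v(r)}\le(1+o(1))\,T(R_k).\tag{18}$$

Start with $R_1=1$ and $v=1/2$ on $[0,1)$. For $k\ge2$, suppose that $v$ is defined up to $R_{k-1}$ and that $G<f$ on $[0,R_{k-1}]$.

1. Choose $b_k>R_{k-1}+1$ with $f(b_k)\ge kf(R_{k-1})$.
2. On $[R_{k-1},b_k)$ let $v$ be a positive constant so small that $G(b_k)<f(R_{k-1})$.
3. Choose $R_k>b_k$ with $\int_0^{b_k}1/v\le T(R_k)/k$.
4. Choose an admissible $w$ on $[0,R_k]$ with $\int_0^{R_k}1/w\le(1+1/k)T(R_k)$. Put $v=(1-1/k)w$ on $[b_k,R_k)$.

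On $[b_k,R_k]$ we have $G(r)<f(r)/k+(1-1/k)f(r)=f(r)$. Also
$$\int_0^{R_k}\frac{dr}{v(r)}\le\Big(\frac1k+\frac{k+1}{k-1}\Big)T(R_k).$$
This proves (18).

By modifying $v$ near its discontinuities, choose a smooth $\tilde v$ with $0<\tilde v\le v$ and $\int_0^\infty(1/\tilde v-1/v)\le1$. Choose a smooth function $V$ on $(0,\infty)$ with $V'>0$ that equals the Euclidean volume function near $0$ and satisfies
$$V(r)=\exp\int_1^r\tilde v\qquad(r\ge1).$$
Then $V\le e^f$.

Define $\psi$ by $|\mathbb S^{d-1}|\,\psi^{d-1}=V'$. The metric $dr^2+\psi(r)^2d\vartheta^2$ on $\mathbb R^d$ is smooth and complete, and its volume function is $V$.

The radial function $h(r)=\int_0^rV/V'$ is smooth and satisfies $\Delta h=(V'h')'/V'=1$. By Dynkin's formula,
$$\mathbb E_x\tau_R\le h(R)\le C+\int_0^R\frac{dr}{v(r)}.$$
Let $Y=\liminf_k\tau_{R_k}/T(R_k)$. Fatou's lemma and (18) give $\mathbb E_xY\le1$. Since $\rho(X_{\tau_R})=R$ for large $R$, Theorem 1 gives $Y\ge1$ almost surely. Hence $Y=1$ almost surely, and equality holds in (2). ∎

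**Proof of Corollary 3.** For a large constant $C$, take $f(r)$ to be $C+\gamma\log\log(e+r)$, $C+D\log(1+r)$ or $C+ar^\alpha$.

In the first three rows $f$ is concave and positive, so $f(r)/r$ is nonincreasing. Lemma 4(a) gives $T(R)=R^2/f(R)$.

In the last two rows Lemma 4(d) gives, respectively,
$$T(R)=\frac{R^{2-\alpha}}{a\alpha(2-\alpha)}+O(1),\qquad T(R)=\frac{\log R}{2a}+O(1).$$
The last three rows satisfy (J2). Now apply Theorems 1 and 2. ∎

## References

[A] *Analysis of Dirichlet forms I: Stochastic completeness*, preprint, arXiv:2612.07489 (2026).

[BP] M. T. Barlow, E. A. Perkins, *Symmetric Markov chains in $\mathbb Z^d$: how fast can they move?*, Probab. Theory Related Fields 82 (1989).

[CF] Z.-Q. Chen, M. Fukushima, *Symmetric Markov Processes, Time Change, and Boundary Theory*, Princeton University Press, 2012.

[FOT] M. Fukushima, Y. Oshima, M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.

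[G1] A. Grigor'yan, *On stochastically complete manifolds*, Dokl. Akad. Nauk SSSR 290 (1986).

[G2] A. Grigor'yan, *Escape rate of Brownian motion on Riemannian manifolds*, Appl. Anal. 71 (1999).

[GH] A. Grigor'yan, E. P. Hsu, *Volume growth and escape rate of Brownian motion on a Cartan–Hadamard manifold*, in Sobolev Spaces in Mathematics II, Springer, 2009.

[GHM] A. Grigor'yan, X. Huang, J. Masamune, *On stochastic completeness of jump processes*, Math. Z. 271 (2012).

[GK1] A. Grigor'yan, M. Kelbert, *Range of fluctuation of Brownian motion on a complete Riemannian manifold*, Ann. Probab. 26 (1998).

[GK2] A. Grigor'yan, M. Kelbert, *On Hardy–Littlewood inequality for Brownian motion on Riemannian manifolds*, J. London Math. Soc. 62 (2000).

[HJ] B. Hua, J. Jost, *$L^q$ harmonic functions on graphs*, arXiv preprint (2013); Israel J. Math. 202 (2014).

[HKLS] B. Hua, M. Keller, D. Lenz, M. Schmidt, *On $L^p$ Liouville theorems for Dirichlet forms*, in Dirichlet Forms and Related Topics, Springer, 2022.

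[HKS] X. Huang, M. Keller, M. Schmidt, *On the uniqueness class, stochastic completeness and volume growth for graphs*, Trans. Amer. Math. Soc. 373 (2020); arXiv:1812.05386.

[HQ] E. P. Hsu, G. Qin, *Volume growth and escape rate of Brownian motion on a complete Riemannian manifold*, Ann. Probab. 38 (2010); arXiv:1010.3596.

[HS] X. Huang, Y. Shiozawa, *Upper escape rate of Markov chains on weighted graphs*, Stochastic Process. Appl. 124 (2014); arXiv:1304.6197.

[O] S. Ouyang, *Volume growth, comparison theorem and escape rate of diffusion process*, arXiv:1310.3996.

[PRS] S. Pigola, M. Rigoli, A. G. Setti, *Maximum principles on Riemannian manifolds and applications*, Mem. Amer. Math. Soc. 174 (2005).

[S] Y. Shiozawa, *Escape rate of symmetric jump-diffusion processes*, Trans. Amer. Math. Soc. 368 (2016).

[V] B. Virág, *Fast graphs for the random walker*, Probab. Theory Related Fields 124 (2002); arXiv:math/0102200.
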